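\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\boldsymbol{a}}
\allowdisplaybreaks

\title{\textbf{Separating Anticipation from Parallel Trends Violations under Arbitrary Selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A pre-trend can reflect anticipation or a violation of parallel trends, and group means cannot tell the two apart. I give conditions under which unit-level panel data can. Suppose that rank mobility in untreated outcomes is stable in the population as a whole and satisfies a completeness condition, that treatment preserves ranks among the treated, and that the first two periods are free of anticipation. Given common support, all anticipation effects, parallel trends violations, and average and quantile effects on the treated are then point identified for \emph{every} selection rule, including selection on future shocks. No instrument, relevance condition, or functional form is needed. Rank preservation can be traded for strict overlap and a tail condition. For generic selection rules, no anticipation-free period is needed, even under staggered adoption. I also construct finite-sample confidence sets that shrink uniformly over selection rules. The rate is $n^{-1/2}$ under a relevance condition. With Gaussian mobility, the worst-case rate in the first affected period is $(\log n)^{-1/2}$, and no estimator does better.
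\end{abstract}

\section{Introduction}

Difference-in-differences (DiD) attributes a divergence between treated and comparison units to treatment. This is justified if the groups would otherwise have followed parallel trends and if treated units do not respond in advance. When outcomes diverge early, at least one of these assumptions fails, and it matters which. An early response is part of the effect of the policy, whereas a differential trend is a bias. \citet{mr} point out that an event study looks the same in both cases. \citet{fenaroli} starts from this observational equivalence and derives sharp bounds on treatment effects, given limits on both departures that the researcher must choose. The underlying question remains open to the researcher: how much of the pre-trend is anticipation, and what is the treatment effect when neither assumption holds?

This paper shows that the joint distribution of outcomes over time can answer that question. Selection sorts units into groups, but it cannot change how untreated outcomes evolve in the two groups combined. I therefore place the time invariance assumption on the whole population. Specifically, I assume that the copula of untreated outcomes in consecutive periods is stable, while their marginal distributions change freely. I also assume that treatment and its anticipation preserve ranks among the treated. Their size, sign, and variation across quantiles are unrestricted.

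The main result, Theorem \ref{thm:main}, is that two anticipation-free periods then identify the counterfactual distribution in every later period, provided that the copula is complete and the groups have common support. The theorem holds for every selection rule. Units may select on fixed effects, on past or future shocks, on gains, or at random. This contrasts with parallel trends, which holds for every selection rule only if untreated outcomes are constant over time up to a common shift \citep{gsw}.

Three further results show how the assumptions can be exchanged. If the copula is Gaussian, one anticipation-free period suffices and persistence may change over time (Theorem \ref{thm:ordered}). Under strict overlap and a tail condition, treatment effects may be arbitrarily heterogeneous (Theorem \ref{thm:het}). For generic selection rules, identification holds with any number of cohorts and with no anticipation-free period (Theorem \ref{thm:generic}). The word ``generic'' cannot be deleted from this last result: with three groups, I construct a selection rule that defeats identification.

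The proof of the main result is quantitative, and this leads to a sensitivity analysis with finite-sample frequentist coverage (Theorems \ref{thm:stable} and \ref{thm:inference}). The assumptions are not weaker than parallel trends, and they require continuous outcomes observed on many units. They do, however, have testable implications after treatment begins.

\subsection{Related Literature}

The closest antecedent is the covariance stationarity estimator of \citet{hr}, from which I take the idea of imposing stationarity on the population and leaving enrollment unmodeled. Their model is linear with a constant effect, they use pre-program periods that are free of treatment effects, and they need participants to differ from nonparticipants in a pre-program mean. Theorem \ref{thm:main} is nonparametric, recovers anticipation, and needs no such difference. \citet{js} use a related stability assumption on income dynamics to study tax reforms.

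Leading nonlinear alternatives to DiD restrict selection. For continuous outcomes, the changes-in-changes model of \citet{ai} is equivalent to stability of the copula between the untreated outcome and group membership \citep{gkm}. That copula is the object I call the selection profile. Here it varies freely over time and is identified. \citet{cl} assume copula stability within the treated group, together with a distributional version of parallel trends. \citet{ishimaru} allows arbitrary effect heterogeneity, but lets selection depend only on a latent variable and a single reference period, and rules out anticipation in the periods used. \citet{mp}, \citet{rr}, and \citet{fenaroli} bound parallel trends violations and obtain sets.

My identifying equation resembles that of \citet{ch}, with the lagged rank in the role of an instrument whose direct effect is known. Their identification conditions concern the dependence of treatment on the instrument. Mine concerns only the untreated outcome process, and to my knowledge it is the first nonparametric condition of this kind that is sufficient under every selection rule. The proof passes back and forth between two monotone curves. \citet{df} and \citet{torgovitsky} iterate monotone maps in a related way in triangular models with instruments.

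\subsection{Outline of Paper}

Section \ref{sec:setup} introduces notation and a motivating model. Section \ref{sec:id} contains the main identification result. Section \ref{sec:ext} treats unrestricted heterogeneity and staggered adoption, Section \ref{sec:sens} develops sensitivity analysis and inference, and Section \ref{sec:conc} concludes. The Appendix collects auxiliary results and all proofs.

\section{Setup and Motivation}\label{sec:setup}

\subsection{Notation}

I follow the timing in \citet{fenaroli}. Periods are $t\in\{-S,\ldots,T\}$ with $S,T\ge1$. Units with $X=1$ are treated from $t=1$ on, and units with $X=0$ are never treated. Let $\pi_x\coloneqq\P(X=x)>0$. The potential outcomes under these two paths are $Y_t(1)$ and $Y_t(0)$, and the observed outcome is $Y_t=Y_t(X)$. Potential outcomes have finite means and no atoms. A \emph{selection rule} is a conditional distribution of $X$ given all potential outcomes.

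The mean effect $\E[Y_t(1)-Y_t(0)\mid X=1]$ is the anticipation effect $\varphi_t$ for $t\le0$ and is $\text{ATT}_t$ for $t\ge1$. The parallel trends violation is
\[
\delta_t\coloneqq\E[Y_t(0)-Y_{t-1}(0)\mid X=1]-\E[Y_t(0)-Y_{t-1}(0)\mid X=0].
\]
An observed pre-trend equals $\delta_t+\varphi_t-\varphi_{t-1}$, so means alone do not separate its components.

Let $F_t$ be the distribution function of $Y_t(0)$ in the whole population, and let $U_t\coloneqq F_t(Y_t(0))$ be a unit's untreated rank. Define the \emph{mobility copula} $K_t$ and the \emph{selection profile} $a_t$ by
\[
K_t(u,v)\coloneqq\P(U_{t-1}\le u,\,U_t\le v),\qquad a_t(v)\coloneqq\P(X=1,\,U_t\le v).
\]
Write $b_t(v)\coloneqq v-a_t(v)=\P(X=0,U_t\le v)$. Every profile belongs to
\[
\A\coloneqq\{a:[0,1]\to[0,1]\ :\ a(0)=0,\text{ and } a(v)\text{ and }v-a(v)\text{ are nondecreasing}\}.
\]
Elements of $\A$ are 1-Lipschitz. Throughout, $\|\cdot\|$ is the supremum norm, and $\phi$ and $\Phi$ are the standard normal density and distribution function.

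\subsection{Theoretical Motivation: A Model of Training}\label{sec:model}

\citet{fenaroli} adapts the earnings model of \citet{ac} to generate both violations at once. Consider a nonseparable version,
\begin{equation}\label{eq:model}
Y_{it}(0)=h_t(A_i+\varepsilon_{it}),\qquad Y_{it}(1)=g_t(Y_{it}(0)).
\end{equation}
Here $h_t$ and $g_t$ are unknown, continuous, and strictly increasing. The shock $\varepsilon_{it}$ is a stationary Gaussian AR(1) with coefficient $\rho\in(0,1)$, independent of the fixed effect $A_i$, whose distribution is arbitrary. If workers enroll after a bad shock, mean reversion violates parallel trends. If enrollees reduce their search effort before training starts, then $g_0(y)<y$.

However workers enroll, $A_i+\varepsilon_{it}$ is stationary in the population, so $K_t$ does not depend on $t$. Moreover, observed earnings sort each group correctly by untreated earnings. What is unknown is how to merge the two sorted lists. A wrong split of the pre-trend merges them incorrectly, which should show up as a spurious change in mobility. The question is whether some selection rule could hide this change. I show that none can.

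\section{Identification}\label{sec:id}

\subsection{Decompositions}

The first lemma, which is the rank mapping of \citet{gkm}, reduces the problem to finding the selection profile. Let $q_t(y)\coloneqq\P(X=0,Y_t\le y)$.

\begin{lemma}\label{lem:cf}
If $\P(X=0\mid U_t)>0$ almost surely, then $b_t$ is strictly increasing and
\[
\P(Y_t(0)\le y\mid X=1)=a_t\bigl(b_t^{-1}(q_t(y))\bigr)/\pi_1 .
\]
\end{lemma}

The second lemma splits mobility between the groups. For a unit with $X=x$ and $Y_t=y$, let $R_t\coloneqq\P(X=x,Y_t\le y)$. This is its observed within-group rank, scaled to $[0,\pi_x]$. Define
\[
H_{t,x}(r,s)\coloneqq\P(X=x,\,R_{t-1}\le r,\,R_t\le s),\qquad r,s\in[0,1].
\]
These functions are identified. They are 1-Lipschitz in each argument because $\P(X=x,R_t\le s)=\min\{s,\pi_x\}$. Define $H^0_{t,1}$ in the same way as $H_{t,1}$, using untreated outcomes in place of observed ones.

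\begin{lemma}\label{lem:mix}
$K_t(u,v)=H_{t,0}\bigl(b_{t-1}(u),b_t(v)\bigr)+H^0_{t,1}\bigl(a_{t-1}(u),a_t(v)\bigr)$. The two terms equal $\P(X=x,U_{t-1}\le u,U_t\le v)$ for $x=0$ and $x=1$, respectively.
\end{lemma}

For candidate profiles $a^-,a\in\A$ in periods $t-1$ and $t$, the mobility implied by the data is therefore
\[
\Psi_t[a^-,a](u,v)\coloneqq H_{t,0}\bigl(u-a^-(u),\,v-a(v)\bigr)+H_{t,1}\bigl(a^-(u),\,a(v)\bigr).
\]

\subsection{Assumptions on Mobility and Treatment Effects}

Let $t_0\coloneqq-S+2$ denote the third period, and let $K\coloneqq K_{t_0-1}$ be the mobility copula between the first two.

\begin{assumption}[Initial Conditions]\label{as:init}
$Y_t(1)=Y_t(0)$ for $t<t_0$.
\end{assumption}

This is the shortest anticipation-free window that contains a pre-trend. The benchmarking procedure of \citet{fenaroli} requires the same window. The date at which anticipation actually begins need not be known.

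\begin{assumption}[Stable Mobility]\label{as:stable}
$K_t=K$ for all $t\ge t_0$.
\end{assumption}

Assumption \ref{as:stable} does not involve $X$. Within each group, the distribution and the dynamics of $U_t$ may change over time.

\begin{assumption}[Rank Preservation]\label{as:rank}
For each $t>-S$, conditional on $X=1$, the pairs $(Y_{t-1}(1),Y_t(1))$ and $(Y_{t-1}(0),Y_t(0))$ have the same copula. Equivalently, $H_{t,1}=H^0_{t,1}$.
\end{assumption}

Assumption \ref{as:rank} holds if $Y_t(1)$ is a strictly increasing function of $Y_t(0)$. It generally fails if treatment adds idiosyncratic noise, a case taken up in Section \ref{sec:het}.

\begin{assumption}[Completeness]\label{as:comp}
Let $(Z,V)$ have distribution function $K$. If $f$ is bounded and $\E[f(V)\mid Z]=0$ almost surely, then $f=0$ almost everywhere.
\end{assumption}

Completeness is a serial dependence condition that, again, does not involve $X$. Some such condition is necessary. If ranks are serially independent and $X$ is independent of $U_{t-1}$ and of the past more generally, with $U_{t-1}$ independent of $(X,U_t)$, then $\Psi_t[a_{t-1},a](u,v)=uv$ for every $a\in\A$ with $a(1)=\pi_1$. Model \eqref{eq:model} satisfies Assumptions \ref{as:stable}--\ref{as:comp} for every distribution of the fixed effect (Lemma \ref{lem:model}).

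\subsection{Results}

\begin{theorem}\label{thm:main}
Suppose the distribution of $(X,Y_{-S},\ldots,Y_T)$ is known and Assumptions \ref{as:init}--\ref{as:comp} hold. Then, for every selection rule:
\begin{enumerate}
\item[(i)] All selection profiles are identified. For $t\ge t_0$, $a_t$ is the unique $a\in\A$ that solves $\Psi_t[a_{t-1},a]=K$.
\item[(ii)] If $\P(X=0\mid U_t)>0$ almost surely for each $t\ge t_0$, then the distribution of $Y_t(0)$ given $X=1$ is identified for all $t$. Hence so are $\varphi_t$, $\delta_t$, $\text{\rm ATT}_t$, and all quantile effects on the treated.
\end{enumerate}
\end{theorem}

The condition in part (ii) is the usual support requirement that treated units have comparison units with similar untreated outcomes. Part (i) needs no overlap at all. The equation in part (i) involves two variables while its unknown is a function of one, so the model is overidentified in each period $t\ge t_0$.

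To see why the solution is unique, plot a profile as the monotone curve $v\mapsto(v-a(v),a(v))$. Its coordinates count the comparison and treated units below rank $v$. Suppose that two curves solve the equation, and draw a staircase that bounces between them. The horizontal steps count each comparison unit in the enclosed range exactly once, wherever the staircase starts. Because both curves reproduce $K$, each step also has the same lagged-rank content as an interval of population ranks. Sliding the staircase thus gives two different sets of ranks with the same conditional probability given the lagged rank. This contradicts completeness.

The argument also tolerates error. For $(Z,V)\sim K$ and $\lambda\in(0,1]$, define
\[
\Omega(\lambda)\coloneqq\inf\Bigl\{\sup_u\bigl|\E[f(V)\1\{Z\le u\}]\bigr|\ :\ |f|\le1,\ f=1\text{ on an interval of length }\lambda\Bigr\},
\]
and set $\Omega(0)\coloneqq0$. This function is nondecreasing, satisfies $\Omega(\lambda)\le\lambda$, and depends only on $K$. Under completeness it is positive for $\lambda>0$ (Lemma \ref{lem:omega}).

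\begin{proposition}\label{prop:onestep}
Let $K$ be any copula and let $a^-,a,\tilde a\in\A$. If $\|\Psi_t[a^-,a]-K\|\le\epsilon$ and $\|\Psi_t[a^-,\tilde a]-K\|\le\epsilon$, then
\[
\Omega\bigl(\tfrac23\|a-\tilde a\|\bigr)\le16\sqrt{2\epsilon}.
\]
\end{proposition}

The same proof covers two other designs.

\begin{corollary}\label{cor:variants}
(i) Suppose that comparison units also depart from $Y_t(0)$ in some periods $t\ge t_0$, for example because they wrongly expect treatment. If these departures leave the comparison group's copula for consecutive periods unchanged, then Theorem \ref{thm:main}(i) still holds. The counterfactual distribution in Theorem \ref{thm:main}(ii) is identified in every period without such a departure.

(ii) Let $W$ be an observed, atomless, predetermined covariate. Suppose that $Y_{-S}(1)=Y_{-S}(0)$, that the copula of $(W,Y_t(0))$ is complete and the same for all $t$, and that $(W,Y_t(1))$ and $(W,Y_t(0))$ have the same copula given $X=1$. Then all profiles are identified from repeated cross-sections of $(X,W,Y_t)$. So are the counterfactual distributions, if $\P(X=0\mid U_t)>0$ almost surely for $t>-S$.
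\end{corollary}

\subsection{Special Case: Gaussian Mobility}

With more structure on the copula, neither stability nor a second anticipation-free period is needed. Call $\tilde K$ a \emph{noisy version} of $K$ if it is the distribution of $(Z,\tilde V)$, where $(Z,V)\sim K$ and $\tilde V$ is drawn from an everywhere positive density on $(0,1)$ that depends only on $V$. This is a strict form of the ordering of \citet{blackwell}. Call a family of complete copulas \emph{ordered} if, of any two distinct members, one is a noisy version of the other. The Gaussian copulas with correlation in $(0,1)$ form an ordered family.

\begin{theorem}\label{thm:ordered}
Suppose that $Y_{-S}(1)=Y_{-S}(0)$ and Assumption \ref{as:rank} holds. For each $t>-S$, suppose that $0<\P(X=1\mid U_t)<1$ almost surely and that $K_t$ is an unknown member of a known ordered family. Then every $K_t$, every profile, and the distribution of $Y_t(0)$ given $X=1$ for every $t$ are identified.
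\end{theorem}

Theorem \ref{thm:ordered} covers the three-period training model of \citet{fenaroli} when the fixed effect is normal. In that model, the anticipation effect, both parallel trends violations, and $\text{ATT}_1$ are thus point identified, even if the researcher knows neither the enrollment rule nor that effects are additive.

\section{Extensions}\label{sec:ext}

\subsection{Unrestricted Effect Heterogeneity}\label{sec:het}

Without Assumption \ref{as:rank}, treated outcomes from period $t_0$ on say nothing about untreated ranks. The comparison group can still suffice.

\begin{theorem}\label{thm:het}
Suppose Assumptions \ref{as:init} and \ref{as:stable} hold and $K$ has a positive continuous density $k$ on $(0,1)^2$. Suppose that $\P(X=0\mid U_{t-1},U_t)\ge\beta$ for all $t\ge t_0$ and some unknown $\beta>0$. Leave $Y_t(1)$ unrestricted for $t\ge t_0$.
\begin{enumerate}
\item[(i)] If $\sup_u k(u,v')/k(u,v)=\infty$ for all $v\ne v'$ in $(0,1)$, then the distribution of $Y_t(0)$ given $X=1$ is identified for all $t$.
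\item[(ii)] If $k$ extends to a positive continuous function on $[0,1]^2$, then the distribution of $Y_T(0)$ given $X=1$ is not identified when treatment happens to be randomly assigned.
\end{enumerate}
\end{theorem}

The tail condition in part (i) holds in model \eqref{eq:model} (Lemma \ref{lem:model}). Under strict overlap, selection distorts likelihood ratios by a bounded factor, whereas a wrong merge distorts them by an unbounded one. This is identification at infinity, in the tradition of \citet{chamberlain} and \citet{dm}. Theorem \ref{thm:main} relies on neither tails nor strict overlap, and part (ii) shows that it needs some restriction on effects in exchange.

\subsection{Staggered Adoption}

Let $G$ denote a unit's cohort. It takes values in a finite set $\mathcal G$ that contains a never-treated group $\infty$ and at least one other cohort. Now $Y_t=Y_t(G)$, the rank $U_t$ is that of $Y_t(\infty)$, and the profiles are $a_{t,g}(v)\coloneqq\P(G=g,U_t\le v)$. Call a model \emph{admissible} if Assumption \ref{as:stable} holds, Assumption \ref{as:rank} holds within each cohort, and $\P(G=g\mid U_t)>0$ almost surely for all $g$ and $t$. Admissibility does not include Assumption \ref{as:init}.

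Theorem \ref{thm:het} applies to this setting after pooling the treated cohorts. Theorem \ref{thm:main}, however, is special to two groups.

\begin{proposition}\label{prop:three}
With three cohorts, there are two admissible models that satisfy Assumptions \ref{as:init} and \ref{as:comp}, generate the same data, and have different cohort-specific effects.
\end{proposition}

Such failures are exceptional. Fix a distribution $\mu$ for $U\coloneqq(U_{-S},\ldots,U_T)$ that has full support on the unit cube and satisfies Assumption \ref{as:stable}. Let $\mathcal P$ be the set of continuous functions $p=(p_g)_{g\in\mathcal G}$ on the closed cube with $p_g>0$ and $\sum_gp_g=1$, equipped with the supremum norm.

\begin{theorem}\label{thm:generic}
There is a set $\mathcal P^\star\subseteq\mathcal P$, containing a dense countable intersection of open sets, with the following property. Suppose the true model is admissible, $U\sim\mu$, and $\P(G=g\mid U)=p_g(U)$ for some $p\in\mathcal P^\star$. Then all admissible models that generate the same data have the same distribution of $Y_t(\infty)$ given $G=g$, for every $g$ and $t$.
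\end{theorem}

In Theorem \ref{thm:generic}, every treated cohort may anticipate in every period, including the first. Three periods suffice, and completeness is not required. The price is that the theorem does not say whether a particular selection rule is exceptional.

\section{Practical Implications for Sensitivity Analysis}\label{sec:sens}

\subsection{Overview}

I return to two groups and maintain Assumption \ref{as:init}. The copula $K$ and the first two profiles, now written $a_t^{\rm obs}$, are then directly identified. For $\ba=(a_{-S},\ldots,a_T)\in\A^{S+T+1}$, define
\[
Q(\ba)\coloneqq\max\Bigl\{\max_{t<t_0}\|a_t-a_t^{\rm obs}\|,\ \max_{t\ge t_0}\|\Psi_t[a_{t-1},a_t]-K\|\Bigr\},\qquad
\mathcal I(\kappa)\coloneqq\{\ba:Q(\ba)\le\kappa\}.
\]
Suppose that Assumptions \ref{as:stable} and \ref{as:rank} hold only approximately, with $\|K_t-K\|\le\kappa_1$ and $\|H_{t,1}-H^0_{t,1}\|\le\kappa_2$ for all $t$. By Lemma \ref{lem:mix}, the true profiles lie in $\mathcal I(\kappa_1+\kappa_2)$. The smallest $\kappa$ at which $\mathcal I(\kappa)$ contradicts a conclusion is therefore a lower bound on the total departure needed to overturn it, in the spirit of the breakdown analysis of \citet{masten}.

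The set $\mathcal I(\kappa)$ shrinks fastest when past ranks help to distinguish treated from comparison units with the same current rank.

\begin{assumption}[Relevance]\label{as:rel}
For each $t\ge t_0$, $0<\P(X=1\mid U_t)<1$ almost surely. The functions $m_{t,x}(u,v)\coloneqq\P(U_{t-1}\le u\mid U_t=v,X=x)$ are continuous in $v\in(0,1)$, and for each such $v$ there is $u\in(0,1)$ with $m_{t,1}(u,v)\ne m_{t,0}(u,v)$.
\end{assumption}

\begin{theorem}\label{thm:stable}
Suppose Assumptions \ref{as:init} and \ref{as:comp} hold.
\begin{enumerate}
\item[(i)] There is a function $\omega$, depending only on $K$ and $S+T$, such that $\omega(\kappa)\to0$ as $\kappa\downarrow0$ and $\max_t\|a_t-\tilde a_t\|\le\omega(\kappa)$ for all $\ba,\tilde\ba\in\mathcal I(\kappa)$.
\item[(ii)] Suppose Assumptions \ref{as:stable}, \ref{as:rank}, and \ref{as:rel} also hold, and let $\ba$ be the true profiles. For each compact $\mathcal V\subset(0,1)$ there is a constant $C$ such that $\max_t\sup_{v\in\mathcal V}|\tilde a_t(v)-a_t(v)|\le C\kappa$ for all $\kappa\ge0$ and $\tilde\ba\in\mathcal I(\kappa)$.
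\item[(iii)] If $K$ is Gaussian with correlation $\rho\in(0,1)$, then $\|a_{t_0}-\tilde a_{t_0}\|\le C_\rho/\sqrt{\log(1/\kappa)}$ for all $\kappa\in(0,1/2]$ and $\ba,\tilde\ba\in\mathcal I(\kappa)$, where $C_\rho$ depends only on $\rho$.
\end{enumerate}
\end{theorem}

The bounds in parts (i) and (iii) do not depend on the selection rule. In particular, small departures from the assumptions cause uniformly small errors in the profiles.

\subsection{Estimation and Inference}

Suppose $n$ units are sampled independently. Define $\hat H_{t,x}$ as the sample analog of $H_{t,x}$, based on the ranks $\hat R_{it}\coloneqq n^{-1}\#\{j:X_j=X_i,\,Y_{jt}\le Y_{it}\}$. Define $\hat K$ and $\hat a_t^{\rm obs}$ as the sample analogs based on pooled ranks in the first two periods. Substituting these into $Q$ gives $\hat Q$. For $\alpha\in(0,1)$, let
\[
c_n\coloneqq\frac{8}{\sqrt n}+\sqrt{\frac{\log(2(S+T)/\alpha)}{2n}},\qquad
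\mathcal C_n(\kappa)\coloneqq\{\ba:\hat Q(\ba)\le\kappa+12c_n\}.
\]

\begin{theorem}\label{thm:inference}
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:init}, for every $n$, with probability at least $1-\alpha$,
\[
\mathcal I(\kappa)\subseteq\mathcal C_n(\kappa)\subseteq\mathcal I(\kappa+24c_n)\quad\text{for all }\kappa\ge0,\qquad\text{and}\qquad\max_t\|\hat q_t-q_t\|\le c_n,
\]
where $\hat q_t$ is the sample analog of $q_t$.
\item[(ii)] Fix $\rho\in(0,1)$. Consider the models that satisfy Assumptions \ref{as:init}--\ref{as:comp}, have Gaussian $K$ with correlation $\rho$, and have $\P(X=1\mid U)\in[1/3,2/3]$. There is $c>0$ such that every sequence of estimators $\hat a$ satisfies
\[
\liminf_{n\to\infty}\ \sup\ \P\bigl(\|\hat a-a_{t_0}\|\ge c/\sqrt{\log n}\bigr)\ge1/2,
\]
where the supremum is over these models. The same lower bound holds for the mean effect $\E[Y_{t_0}(1)-Y_{t_0}(0)\mid X=1]$.
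\end{enumerate}
\end{theorem}

Under Assumptions \ref{as:init}--\ref{as:comp}, the set $\mathcal C_n(0)$ covers the true profiles, and Theorem \ref{thm:stable} bounds its width. The width tends to zero uniformly over selection rules. It is of order $n^{-1/2}$ at interior ranks when Assumption \ref{as:rel} holds, although the procedure does not use that assumption. With Gaussian mobility, its width in period $t_0$ is at most of order $(\log n)^{-1/2}$, which part (ii) shows to be the minimax rate. By Lemma \ref{lem:cf}, these rates carry over to the counterfactual distribution function wherever $\P(X=0\mid U_t)$ is bounded away from zero. An empty $\mathcal C_n(0)$ rejects the model at level $\alpha$. The constants in $c_n$ are conservative, and I have not tried to optimize them.

\section{Conclusion}\label{sec:conc}

Anticipation and parallel trends violations are observationally equivalent in group means, but they have different implications for rank mobility. When mobility is stable and complete and treatment preserves ranks, this difference identifies both of them, along with the treatment effect, under every selection rule. The selection rule then affects only how precisely they can be estimated.

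Several questions remain. The results require continuous outcomes, and the sets $\mathcal I(\kappa)$ are not claimed to be sharp when both assumptions are relaxed. Applied work would benefit from less conservative critical values. For staggered designs, it would be useful to replace the generic result with a condition that can be checked in a given application.

\appendix
\section{Auxiliary Results}\label{app:aux}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\begin{lemma}[Staircase]\label{lem:stair}
Let $a,\tilde a\in\A$ and $d\coloneqq\|a-\tilde a\|$. Suppose $0<\eta<2d/3$ and $|a(1)-\tilde a(1)|\le\eta$. There is a function $f:[0,1]\to\{-1,0,1\}$, equal to one on an interval of length $2d/3$, with the following property. If $\ell_0,\ell_1,\ell$ are 1-Lipschitz functions on $[0,1]$ and
\begin{equation}\label{eq:fit}
|\ell_0(v-c(v))+\ell_1(c(v))-\ell(v)|\le\epsilon\qquad\text{for all }v\in[0,1]\text{ and }c\in\{a,\tilde a\},
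\end{equation}
then $\bigl|\int f\,d\ell\bigr|\le12\eta+(2/\eta+6)\epsilon$.
\end{lemma}

\begin{lemma}\label{lem:omega}
(i) If $K$ is complete, then $\Omega(\lambda)>0$ for $\lambda\in(0,1]$. (ii) If $K$ is Gaussian with correlation $\rho\in(0,1)$, then $\Omega(\lambda)\ge\exp(-C/\lambda^2)$, where $C$ depends only on $\rho$.
\end{lemma}

\begin{lemma}\label{lem:model}
In model \eqref{eq:model}, Assumptions \ref{as:stable}--\ref{as:comp} hold, and $K$ has a positive continuous density that satisfies the condition in Theorem \ref{thm:het}(i).
\end{lemma}

\section{Proofs}

\subsection*{Main Text}

\begin{proof}[Proof of Lemma \ref{lem:cf}]
The events $\{Y_t(0)\le y\}$ and $\{U_t\le F_t(y)\}$ coincide almost surely. Hence $q_t(y)=b_t(F_t(y))$ and $\P(X=1,Y_t(0)\le y)=a_t(F_t(y))$. The function $b_t$ is Lipschitz with derivative $\P(X=0\mid U_t=v)>0$ almost everywhere, so it is strictly increasing. Thus $F_t(y)=b_t^{-1}(q_t(y))$.
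\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
By the identities in the previous proof, the scaled within-group rank of $Y_t(0)$ is $a_t(U_t)$ for treated units and $b_t(U_t)$ for comparison units. The event $\{X=1,U_t\le v\}$ is contained in $\{X=1,a_t(U_t)\le a_t(v)\}$, and both have probability $a_t(v)$, so they coincide almost surely. Applying this in periods $t-1$ and $t$ gives $\P(X=1,U_{t-1}\le u,U_t\le v)=H^0_{t,1}(a_{t-1}(u),a_t(v))$. The comparison group is handled in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onestep}]
It suffices to consider $\epsilon>0$. Since $K(1,1)=1$ and
\[
\Psi_t[a^-,a](1,1)\le\min\{1-a(1),\pi_0\}+\min\{a(1),\pi_1\}=1-|a(1)-\pi_1|,
\]
we have $|a(1)-\pi_1|\le\epsilon$. The same holds for $\tilde a$, so $|a(1)-\tilde a(1)|\le2\epsilon$.

Let $d\coloneqq\|a-\tilde a\|$ and $\eta\coloneqq\sqrt{2\epsilon}$. If $\eta\ge2d/3$, the claim follows from $\Omega(\lambda)\le\lambda$. Otherwise $\eta<1$, so $2\epsilon\le\eta$ and Lemma \ref{lem:stair} supplies a function $f$. For each $u$, condition \eqref{eq:fit} holds with
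\[
\ell_0=H_{t,0}(u-a^-(u),\cdot),\qquad\ell_1=H_{t,1}(a^-(u),\cdot),\qquad\ell=K(u,\cdot).
\]
Moreover, $\int f\,d\ell=\E[f(V)\1\{Z\le u\}]$, and $f$ does not depend on $u$. Therefore $\Omega(2d/3)\le12\eta+\eta+3\eta^2\le16\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Assumption \ref{as:init}, $K$ and the first two profiles are features of the observed distribution. Let $t\ge t_0$ and suppose $a_{t-1}$ is identified. Lemma \ref{lem:mix} and Assumptions \ref{as:stable} and \ref{as:rank} give $\Psi_t[a_{t-1},a_t]=K$. If $a\in\A$ is another solution, Proposition \ref{prop:onestep} gives $\Omega(\frac23\|a-a_t\|)=0$. By Lemma \ref{lem:omega}(i), $a=a_t$. Part (i) follows by induction.

For $t\ge t_0$, Lemma \ref{lem:cf} identifies the distribution of $Y_t(0)$ given $X=1$. For $t<t_0$, that distribution is observed. The parameters in part (ii) are functions of these distributions and of observed ones.
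\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variants}]
In part (i), the departures leave $H_{t,0}$ unchanged, so the induction above is unaffected. In a period without a departure they also leave $q_t$ unchanged, so Lemma \ref{lem:cf} applies. In part (ii), replace the lagged outcome by $W$ in Lemma \ref{lem:mix} and Proposition \ref{prop:onestep}. The profile of $W$ is observed, and period $-S$ identifies the copula. The resulting equation for $a_t$ involves only the distribution of $(X,W,Y_t)$ and has a unique solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Consider two models that generate the same data and have the same $a_{t-1}$. This holds for $t-1=-S$. Denote their period-$t$ objects by $(a,b,K)$ and $(\tilde a,\tilde b,\tilde K)$. By overlap, $\sigma_1\coloneqq a^{-1}\circ\tilde a$ and $\sigma_0\coloneqq b^{-1}\circ\tilde b$ are increasing homeomorphisms of $[0,1]$. Let $\Lambda_x(u,v)\coloneqq\P(X=x,U_{t-1}\le u,U_t\le v)$ in the first model. By Lemma \ref{lem:mix},
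\begin{equation}\label{eq:two}
K=\Lambda_0+\Lambda_1,\qquad\tilde K(u,v)=\Lambda_0(u,\sigma_0(v))+\Lambda_1(u,\sigma_1(v)).
\end{equation}

Let $\psi\coloneqq\sigma_1\circ\sigma_0^{-1}$. There is a Borel set $B$ with $\psi(B)=B$ such that $B$ and its complement both contain an interval. If $\psi$ is the identity, take $B=(0,1/2)$. Otherwise, choose $v$ with $\psi(v)\ne v$. The open interval between $v$ and $\psi(v)$ has disjoint images under $\psi^j$, $j\in\mathbb Z$, and we take $B$ to be the union of the images of its left half. The set $\tilde B\coloneqq\sigma_0^{-1}(B)=\sigma_1^{-1}(B)$ also contains an interval, and \eqref{eq:two} gives
\[
\int_{\tilde B}\tilde K(u,dv)=\int_BK(u,dv)\qquad\text{for all }u.
\]

Suppose $K\ne\tilde K$. By symmetry, we may assume that $\tilde K$ is a noisy version of $K$. The left side then equals $\int r(v)K(u,dv)$, where $r(v)\coloneqq\P(\tilde V\in\tilde B\mid V=v)>0$. Completeness gives $r=\1_B$ almost everywhere, which is false on the complement of $B$. Hence $K=\tilde K$, and Proposition \ref{prop:onestep} and Lemma \ref{lem:omega}(i) give $a=\tilde a$. Induction and Lemma \ref{lem:cf} complete the proof.

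Finally, Gaussian copulas are complete by Lemma \ref{lem:model} with a constant fixed effect. If $0<\tilde\rho<\rho<1$, then multiplying $\Phi^{-1}(V)$ by $\tilde\rho/\rho$ and adding independent $\mathcal N(0,1-\tilde\rho^2/\rho^2)$ noise turns correlation $\rho$ into $\tilde\rho$. The Gaussian family is therefore ordered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:het}]
\textbf{Part (i).} Consider two models that generate the same data, have overlap constants $\beta$ and $\tilde\beta$, and have the same profile in period $t-1$, where $t\ge t_0$. Both have the copula $K$. Let $\sigma\coloneqq b_t^{-1}\circ\tilde b_t$. Since $b_t$ is 1-Lipschitz,
\[
\sigma(v+h)-\sigma(v)\ge\tilde b_t(v+h)-\tilde b_t(v)\ge\tilde\beta h .
\]
By the comparison group term in Lemma \ref{lem:mix}, for any interval $I$,
\[
\tilde\P\bigl(X=0,\,U_{t-1}\in I,\,v<U_t\le v+h\bigr)=\P\bigl(X=0,\,U_{t-1}\in I,\,\sigma(v)<U_t\le\sigma(v+h)\bigr).
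\]
The left side is at most the mass that $K$ assigns to $I\times(v,v+h]$. The right side is at least $\beta$ times the mass it assigns to $I\times(\sigma(v),\sigma(v)+\tilde\beta h]$. Shrinking $I$ to a point $u$ and letting $h\downarrow0$ gives $k(u,v)\ge\beta\tilde\beta\,k(u,\sigma(v))$ for all $u,v\in(0,1)$. The tail condition forces $\sigma(v)=v$. Induction and Lemma \ref{lem:cf} finish the argument.

\textbf{Part (ii).} Let $X$ be independent of $U$. Choose an increasing $C^1$ diffeomorphism $\sigma$ of $[0,1]$ that differs from the identity, but is so close to it that $k_0(u,v)\coloneqq\pi_0k(u,\sigma(v))\sigma'(v)$ lies between $\pi_0k/2$ and $(1+\pi_0)k/2$. For comparison units, set $\tilde U_T\coloneqq\sigma^{-1}(U_T)$. For treated units with $U_{T-1}=u$, draw $\tilde U_T$ from the density $(k-k_0)(u,\cdot)/\pi_1$. Replace $Y_T(0)$ by $F_T^{-1}(\sigma(\tilde U_T))$ and leave all other potential outcomes unchanged.

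The observed data are the same, $(U_{T-1},\tilde U_T)\sim K$, and overlap holds with $\beta=\pi_0/2$. However, $\tilde b_T(v)=\pi_0\sigma(v)$, whereas $b_T(v)=\pi_0v$. Since $a_T(b_T^{-1}(q))=b_T^{-1}(q)-q$, Lemma \ref{lem:cf} shows that the counterfactual distributions differ.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let $N_t=\rho N_{t-1}+\nu e_t$ be a stationary Gaussian AR(1) with $\rho\in(0,1)$, $\nu\coloneqq\sqrt{1-\rho^2}$, and standard normal innovations. Write $e\coloneqq e_{t_0}$ and $r_t\coloneqq\nu\rho^{t-t_0}\1\{t\ge t_0\}$. Label the cohorts $-1,0,1$, where cohort $0$ is never treated, and let
\[
\P(G=j\mid N)=\tfrac13\min\{1,\phi(e+j)/\phi(e)\},\qquad j=\pm1 .
\]
This is the update of \citet{metropolis}: the flows from $x$ to $x+1$ and from $x+1$ to $x$ both have density $\frac13\min\{\phi(x),\phi(x+1)\}$. Hence $e+G$ is standard normal, and $\tilde N_t\coloneqq N_t+r_tG$ is a process with the same distribution as $N_t$.

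In the first model, set $Y_t(j)=N_t$ for all $j$. In the second, set $Y_t(j)=\tilde N_t-r_tj$. Both yield $Y_t=N_t$. Both are admissible, because effects are constant shifts and $e$ has an everywhere positive density within each cohort. Both satisfy Assumptions \ref{as:init} and \ref{as:comp}. The effect on cohort $j$ is $0$ in the first model and $-r_tj$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\textbf{Step 1: A second model implies a finite system of equations.} Let $\tilde a_{t,g}$ be the profiles of an admissible model that generates the same data. Each $\sigma_{t,g}\coloneqq a_{t,g}^{-1}\circ\tilde a_{t,g}$ is an increasing homeomorphism of $[0,1]$. Applying the proof of Lemma \ref{lem:mix} to each cohort gives
\[
\tilde K_t(u,v)=\sum_g\E\bigl[p_g(U)\1\{U_{t-1}\le\sigma_{t-1,g}(u),\,U_t\le\sigma_{t,g}(v)\}\bigr].
\]
If $\sigma_{t,g}=\sigma$ for all $g$, then $v=\sum_g\tilde a_{t,g}(v)=\sum_ga_{t,g}(\sigma(v))=\sigma(v)$. So if the profiles differ, there are a period $t^\star$ and cohorts $g,g'$ with $\sigma_{t^\star,g}\ne\sigma_{t^\star,g'}$.

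Relabel three consecutive periods that include $t^\star$ as $1,2,3$, and fix an integer $N>3|\mathcal G|$. By continuity, there are $0<v_1<\cdots<v_N<1$ whose images under $\sigma_{t^\star,g}$ and $\sigma_{t^\star,g'}$ form disjoint sets. Let $x_{r,h,i}\coloneqq\sigma_{r,h}(v_i)$ for $r\in\{1,2,3\}$ and $h\in\mathcal G$. The vector $x$ lies in the open set $O\subset(0,1)^{3|\mathcal G|N}$ of arrays that are strictly increasing in $i$ and have this disjointness property. Define
\[
\zeta_{h,ij}\coloneqq\1\{U_1\le x_{1,h,i},\,U_2\le x_{2,h,j}\}-\1\{U_2\le x_{2,h,i},\,U_3\le x_{3,h,j}\},
\]
and let $E(p,x)\in\mathbb R^{N^2}$ have entries $\sum_h\E[p_h(U)\zeta_{h,ij}]$. Stability of $\tilde K_t$ implies $E(p,x)=0$. The map $E$ is linear in $p$. It is Lipschitz in $x$ because each $U_t$ is uniform.

\textbf{Step 2: The equations are linearly independent.} Fix $x\in O$. Consider perturbations that add a continuous function to $p_g$ and subtract it from $p_{g'}$. I claim that $E(\cdot,x)$ maps these perturbations onto $\mathbb R^{N^2}$. If not, there is $c\ne0$ such that $\sum_{ij}c_{ij}(\zeta_{g,ij}-\zeta_{g',ij})=0$ almost surely. By full support, this step function vanishes on every open cell of the grid formed by the thresholds.

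Suppose $t^\star\in\{1,2\}$, and take the mixed second difference in $(U_1,U_2)$ across the four cells that meet at $(x_{1,g,i},x_{2,g,j})$. The indicators that do not involve $U_1$ drop out. The other $2N^2$ indicators have distinct corners, so the difference equals $c_{ij}$. Hence $c=0$, a contradiction. If $t^\star=3$, use $(U_2,U_3)$ instead.

\textbf{Step 3: Solvability is exceptional.} By Step 2, each point of $O$ lies in the interior of a closed ball $O'\subset O$ for which there are perturbations $\xi_1,\ldots,\xi_{N^2}$ making $M(x)\coloneqq[E(\xi_1,x),\ldots,E(\xi_{N^2},x)]$ invertible on $O'$. Countably many such balls cover $O$. Let $\mathcal B$ be the set of $p\in\mathcal P$ such that $E(p,x)=0$ for some $x\in O'$. It is closed because $O'$ is compact.

For fixed $p$, the rule $p+\sum_k\theta_k\xi_k$ belongs to $\mathcal B$ only if $\theta=-M(x)^{-1}E(p,x)$ for some $x\in O'$. These values of $\theta$ form a Lipschitz image of a set of dimension $3|\mathcal G|N<N^2$, so they have Lebesgue measure zero. Thus $\mathcal B$ has empty interior.

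Let $\mathcal P^\star$ be the complement of the union of these sets $\mathcal B$, taken over the countably many balls and the finitely many choices of periods and cohorts. The space $\mathcal P$ is an open subset of a complete metric space, so Baire's theorem shows that $\mathcal P^\star$ is dense. For $p\in\mathcal P^\star$, all profiles are identified. As in Lemma \ref{lem:cf}, $\P(G=g,Y_t(\infty)\le y)=a_{t,g}\bigl(a_{t,\infty}^{-1}(\P(G=\infty,Y_t\le y))\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
\textbf{Parts (i) and (iii).} Let $\omega_1(\epsilon)\coloneqq\sup\{d\in[0,1]:\Omega(2d/3)\le16\sqrt{2\epsilon}\}$. By Lemma \ref{lem:omega}(i), $\omega_1(\epsilon)\to0$ as $\epsilon\downarrow0$. For $\ba,\tilde\ba\in\mathcal I(\kappa)$, let $d_t\coloneqq\|a_t-\tilde a_t\|$. Then $d_t\le2\kappa$ for $t<t_0$. For $t\ge t_0$, the Lipschitz property of $H_{t,x}$ gives
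\begin{equation}\label{eq:carry}
|\Psi_t[a_{t-1},\tilde a_t](u,v)-K(u,v)|\le\kappa+2|\tilde a_{t-1}(u)-a_{t-1}(u)|.
\end{equation}
Proposition \ref{prop:onestep} therefore yields $d_t\le\omega_1(\kappa+2d_{t-1})$, and iterating proves part (i). In particular, $\Omega(2d_{t_0}/3)\le16\sqrt{10\kappa}$. Lemma \ref{lem:omega}(ii) then gives part (iii) for small $\kappa$. For the remaining $\kappa$, use $d_{t_0}\le1$.

\textbf{Part (ii).} The claim holds for $t<t_0$. Suppose it holds in period $t-1$ for every compact set. Fix $v_0\in(0,1)$ and choose $u\in(0,1)$ with $m_{t,1}(u,v_0)\ne m_{t,0}(u,v_0)$. Let $\ell_1\coloneqq H_{t,1}(a_{t-1}(u),\cdot)$ and $\ell_0\coloneqq H_{t,0}(b_{t-1}(u),\cdot)$. By Lemma \ref{lem:mix}, $\ell_1'(s)=m_{t,1}(u,a_t^{-1}(s))$ on $(0,\pi_1)$ and $\ell_0'(s)=m_{t,0}(u,b_t^{-1}(s))$ on $(0,\pi_0)$.

Consider the function $z\mapsto\ell_0(b_t(v)-z)+\ell_1(a_t(v)+z)$. It equals $K(u,v)$ at $z=0$. Its derivative is continuous in $(v,z)$ near $(v_0,0)$ and is nonzero at that point. Hence there is $c>0$ such that the left side of \eqref{eq:carry} is at least $c|\tilde a_t(v)-a_t(v)|$ whenever $v$ is near $v_0$ and $\|\tilde a_t-a_t\|$ is small. By part (i), the latter holds for all small $\kappa$. By the induction hypothesis, the right side of \eqref{eq:carry} is at most a constant times $\kappa$. Finitely many such neighborhoods cover $\mathcal V$. For $\kappa$ bounded away from zero, the claim is trivial.
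\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inference}]
\textbf{Part (i).} Let $D_{t,x}$ be the largest absolute difference between the empirical and population probabilities of the events $\{X=x,Y_{t-1}\le y,Y_t\le y'\}$, over $y,y'\in[-\infty,\infty]$. By symmetrization, $\E D_{t,x}\le(2/n)\E\sup_{y,y'}|M(y,y')|$, where
\[
M(y,y')\coloneqq\sum_i\xi_i\1\{X_i=x,\,Y_{i,t-1}\le y,\,Y_{it}\le y'\}
\]
and the $\xi_i$ are independent random signs. Given the data, $\sup_{y'}|M(y,y')|$ is a submartingale in $y$, and $M(\infty,y')$ is a martingale in $y'$. Two applications of Doob's $L^2$ inequality give $\E\sup M^2\le16n$, so $\E D_{t,x}\le8/\sqrt n$. The bounded differences inequality and a union bound over the $2(S+T)$ pairs $(t,x)$ show that $D\coloneqq\max_{t,x}D_{t,x}\le c_n$ with probability at least $1-\alpha$.

We have $\|\hat q_t-q_t\|\le D$ and $|\hat R_{it}-R_{it}|\le D$. Thus $\hat H_{t,x}(r,s)$ lies between the empirical probabilities of $\{X=x,R_{t-1}\le r\pm D,R_t\le s\pm D\}$. These events are of the form above, and $H_{t,x}$ is 1-Lipschitz in each argument, so $\|\hat H_{t,x}-H_{t,x}\|\le3D$. Pooled ranks and pooled probabilities have errors of at most $2D$, and the same reasoning gives $\|\hat K-K\|\le6D$ and $\|\hat a_t^{\rm obs}-a_t^{\rm obs}\|\le3D$. Hence $\sup_{\ba}|\hat Q(\ba)-Q(\ba)|\le12D$, which implies both inclusions.

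\textbf{Part (ii).} I first construct a selection rule. For small $s>0$, let $L\coloneqq1/(10s)$ and
\[
J(x)\coloneqq\sum_{j\ge0}(-1)^j\phi(x+(2j+1)s),\qquad\text{so that}\qquad J(x+s)+J(x-s)=\phi(x).
\]
Set $p(x)\coloneqq J(x+s)/\phi(x)$ for $|x|\le L$ and $p(x)\coloneqq1/2$ otherwise. I claim that $p\in[1/3,2/3]$ when $s$ is small. Let $\gamma(x)\coloneqq\phi(x)-\phi(x+2s)$. For $0\le x\le L$, pairing consecutive terms gives
\begin{align*}
|J(x-s)-J(x+s)|&=\Bigl|\sum_{j\ge0}(-1)^j\gamma(x+2js)\Bigr|\le\int_x^\infty|\gamma'|\\
&\le2s\int_x^\infty|\phi''|\le2s(2+x)\phi(x).
\end{align*}
Thus $|2p(x)-1|\le4s+1/5$ on $[0,L]$. Next, Poisson summation shows that, for all $x$ and all small $s$,
\[
|J(x)-J(-x)|=\Bigl|\sum_{j\in\mathbb Z}(-1)^j\phi(x+(2j+1)s)\Bigr|\le\frac1{2s}\sum_{m\text{ odd}}e^{-\pi^2m^2/(8s^2)}\le e^{-1/s^2}.
\]
On $[-L,0]$ we therefore have $|2p(x)-1|\le4s+1/5+2e^{-1/s^2}/\phi(L)$. The last term tends to zero as $s\downarrow0$, which proves the claim.

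Take $N_t$, $e$, $\nu$, and $r_t$ from the proof of Proposition \ref{prop:three}. Define two models by
\[
\P_+(X=1\mid N)=p(e),\qquad\P_-(X=1\mid N)=1-p(e),\qquad Y_t(x)=N_t\pm(2x-1)s\,r_t .
\]
Both belong to the stated class. In each, the observed outcome follows the AR(1) recursion with $e$ replaced by $e'\coloneqq e\pm(2X-1)s$, and $(X,e')$ is independent of the initial value and the other innovations. For $|y|\le L-s$,
\[
p(y-s)\phi(y-s)=J(y)=(1-p(y+s))\phi(y+s).
\]
So on this range, the density of $(X,e')$ at $(x,y)$ is $J(y)$ for both values of $x$ and in both models. For small $s$, the total variation distance $\Delta$ between the observed distributions thus satisfies
\[
\Delta\le\P(|e|>L-2s)\le2e^{-1/(400s^2)} .
\]

The mean effects in period $t_0$ are $\pm2\nu s$. The profiles satisfy $b^\pm_{t_0}(1/2)=\P_\pm(X=0,Y_{t_0}\le\mp\nu s)$, so
\[
b^-_{t_0}(1/2)-b^+_{t_0}(1/2)\ge\P_+(X=0,\,0<N_{t_0}\le2\nu s)-\Delta\ge\tfrac13\bigl(\Phi(2\nu s)-\tfrac12\bigr)-\Delta .
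\]
Both gaps are at least a positive constant times $s$. Take $s=(800\log n)^{-1/2}$. The distributions of the two samples are then within $n\Delta\le2/n$ in total variation. Any estimator therefore misses by at least half the gap with probability at least $(1-2/n)/2$ in one of the two models.
\end{proof}

\subsection*{Appendix \ref{app:aux}}

\begin{proof}[Proof of Lemma \ref{lem:stair}]
By symmetry, assume that $D\coloneqq\tilde a-a$ equals $d$ at some point $v^\star$. The function $D$ is 1-Lipschitz, because its increment over an interval of length $h$ is a difference of two numbers in $[0,h]$. Let $[l,r]$ be the component of $\{D\ge\eta\}$ that contains $v^\star$. Since $D(0)=0$ and $D(1)\le\eta$, we have $D(l)=D(r)=\eta$. As $d-\eta>d/3$, the points $w_\pm\coloneqq v^\star\pm d/3$ lie in $(l,r)$, and $D(w_\pm)\ge2d/3$.

\textit{Construction of a staircase.} Fix $w\in(l,r)$. Define a continuous function $y$ on $[l,r]$ with $y(w)=\tilde a(w)$ as follows. Moving right from $w$, keep $y$ constant until it meets $a$, then give it slope one until it meets $\tilde a$, and repeat until reaching $r$. Moving left from $w$, give $y$ slope one until it meets $a$, then keep it constant until it meets $\tilde a$, and repeat until reaching $l$.

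The slopes of $a$ and $\tilde a$ lie in $[0,1]$, so $a\le y\le\tilde a$ throughout. A piece that starts at $v$ must close a gap of $D(v)\ge\eta$ at a speed of at most one. Its length is therefore at least $D(v)$, unless it is cut off at $l$ or $r$. It follows that there are at most $1/\eta+2$ pieces, with at most $1/\eta+3$ endpoints. Flat and rising pieces alternate. Let $B_w$ be the union of the flat pieces.

\textit{Summing over the flat pieces.} Let $\Gamma(v)\coloneqq\ell_0(v-y(v))+\ell_1(y(v))$. On flat pieces $y$ is constant, and on rising pieces $v-y(v)$ is constant. The increments of $\Gamma$ over the flat pieces therefore telescope:
\[
\int_{B_w}d\Gamma=\ell_0(r-y(r))-\ell_0(l-y(l)).
\]
Because $0\le y-a\le\eta$ at $l$ and $r$, this is within $2\eta$ of
\[
c_0\coloneqq\ell_0(r-a(r))-\ell_0(l-a(l)),
\]
a number that does not depend on $w$. At each endpoint inside $(l,r)$, $y$ equals $a$ or $\tilde a$, so \eqref{eq:fit} gives $|\Gamma-\ell|\le\epsilon$. At $l$ and $r$, we have $|\Gamma-\ell|\le\epsilon+2\eta$. Each endpoint belongs to at most one flat piece. Hence
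\[
\Bigl|\int_{B_w}d\ell-c_0\Bigr|\le6\eta+(1/\eta+3)\epsilon .
\]

\textit{Comparing two staircases.} Let $f\coloneqq\1_{B_{w_-}}-\1_{B_{w_+}}$. It depends only on $a$, $\tilde a$, and $\eta$, and the last display gives the required bound on $\int f\,d\ell$. Since $D(w_\pm)\ge2d/3=w_+-w_-$, the staircase through $w_-$ is flat on $(w_-,w_+)$, while the staircase through $w_+$ is rising there. So $f=1$ on that interval.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:omega}]
\textbf{Part (i).} Suppose $\Omega(\lambda)=0$, and take a minimizing sequence $f_j$ with intervals $I_j$. Along a subsequence, $I_j$ converges to an interval $I$ of length $\lambda$, and $f_j$ converges weak-$*$ in $L^\infty$ to some $f$. Then $f=1$ almost everywhere on $I$. For every $u$,
\[
\E[f(V)\1\{Z\le u\}]=\lim_j\int_0^1f_j(v)\,\P(Z\le u\mid V=v)\,dv=0 .
\]
Thus $\E[f(V)\mid Z]=0$, which contradicts completeness.

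\textbf{Part (ii).} Let $f$ be as in the definition of $\Omega(\lambda)$, and let $\gamma\le1$ be the corresponding supremum. Below, $C$ denotes constants that depend only on $\rho$. Put $N\coloneqq\Phi^{-1}(Z)$ and $m(z)\coloneqq\E[f(V)\1\{N\le z\}]$. Then
\[
|m(z)|\le\sqrt{\gamma\Phi(z)},\qquad|m(\infty)-m(z)|\le\sqrt{2\gamma\Phi(-z)} .
\]
Integrating by parts on each half-line gives $|\E[f(V)e^{i\theta N}]|\le C(1+|\theta|)\sqrt\gamma$. Let $g(x)\coloneqq f(\Phi(x))\phi(x)$ and $\hat g(\xi)\coloneqq\int g(x)e^{i\xi x}dx$. Since $\E[f(V)e^{i\theta N}]=e^{-(1-\rho^2)\theta^2/2}\hat g(\rho\theta)$,
\begin{equation}\label{eq:fourier}
|\hat g(\xi)|\le C(1+|\xi|)e^{C\xi^2}\sqrt\gamma .
\end{equation}

Next, I locate a region where $g$ is large. By symmetry, assume that $f=1$ on $(v,v+\lambda/2)\subseteq(0,1/2)$. The function $\iota\coloneqq\phi\circ\Phi^{-1}$ is concave and increasing on $[0,1/2]$, with $\iota(0)=0$. Let $y\coloneqq\iota(v+\lambda/4)$. Concavity gives $y\ge\lambda\phi(0)/2\ge\lambda/6$, and also $y\le\iota\le2y$ on $I\coloneqq(v+\lambda/4,v+\lambda/2)$. Write $\Phi^{-1}(I)=(x_0-h,x_0+h)$. On this interval $g\ge y$, and $2h=\int_I1/\iota\ge\lambda/(8y)$.

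Consider the Fej\'er kernel $k_L(x)\coloneqq(1-\cos Lx)/(\pi Lx^2)$ with $L\coloneqq48/\lambda$. It is a probability density with Fourier transform $\max\{1-|\xi|/L,0\}$. Its mass outside $(-h,h)$ is at most $4/(\pi Lh)\le y/2$. Since $|g|\le\phi(0)<1/2$,
\[
\frac\lambda{12}\le\frac y2\le(g*k_L)(x_0)\le\frac1{2\pi}\int_{-L}^L|\hat g(\xi)|\,d\xi .
\]
Combining this with \eqref{eq:fourier} yields $\gamma\ge\exp(-C/\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Let $W_t\coloneqq A+\varepsilon_t$. This process is stationary and has the same ranks as $Y_t(0)$, which gives Assumption \ref{as:stable}. Assumption \ref{as:rank} holds because $g_t$ is strictly increasing.

Suppose $f$ is bounded and $\E[f(W_t)\mid W_{t-1}]=0$. Let $c_j(A)$ be the coefficients of $f(A+\cdot)$ in the orthonormal Hermite basis for the distribution of $\varepsilon_t$. By Mehler's formula,
\[
0=\E[f(W_{t-1})f(W_t)]=\E\sum_{j\ge0}\rho^jc_j(A)^2 .
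\]
All coefficients thus vanish almost surely, so $f=0$ almost everywhere. This is Assumption \ref{as:comp}.

Finally, let $\varsigma^2$ be the innovation variance. The density of $(W_{t-1},W_t)$ at $(z,w)$ is proportional to
\[
\exp\Bigl(-\frac{z^2-2\rho zw+w^2}{2\varsigma^2}\Bigr)M(z+w),\qquad M(x)\coloneqq\E\exp\Bigl(\frac{(1-\rho)(Ax-A^2)}{\varsigma^2}\Bigr).
\]
It is positive and continuous, and $M$ is log-convex. For ranks that correspond to $z$, $w$, and $w'$, the ratio $k(u,v')/k(u,v)$ is a constant in $z$ times $e^{\rho z(w'-w)/\varsigma^2}M(z+w')/M(z+w)$. The ratio of the $M$ terms is nondecreasing in $z$ if $w'>w$ and nonincreasing if $w'<w$. The whole expression therefore diverges as $z\to\infty$ in the first case and as $z\to-\infty$ in the second.
\end{proof}

\end{document}
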